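\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dcl}{\{\!\!\{}
\newcommand{\dcr}{\}\!\!\}}

\title[Multiset partition duality from orbit sizes]{Howe duality for the multiset partition algebra from orbit sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orellana and Zabrocki defined the multiset partition algebra $\MP_{r,k}(x)$ by an explicit product rule. They proved that for $x=n\geq 2r$ it is the centralizer of $S_n$ acting on the polynomials of degree $r$ in $k$ sets of $n$ variables. We give a short, self-contained proof. Each coefficient in their rule turns out to be a quotient of two orbit sizes, and the theorem follows by adding up the entries of two proportional matrices. The same argument describes the centralizer for $n<2r$ and gives a formula for the product of any number of basis elements.
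\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schur--Weyl duality says that $GL_n(\CC)$ and the symmetric group $S_r$ generate each other's centralizers on $(\CC^n)^{\otimes r}$. Howe duality \cite{Howe} is its counterpart for the space $\cP^r(V_{n,k})$ of homogeneous polynomials of degree $r$ on the $n\times k$ matrices. There the partner of $GL_n(\CC)$ is $GL_k(\CC)$, and the two groups decompose the space as
\[
\cP^r(V_{n,k})\cong\bigoplus_\lambda W^\lambda_{GL_n(\CC)}\otimes W^\lambda_{GL_k(\CC)},
\]
with each $W^\lambda$ an irreducible module.

The centralizers grow when $GL_n(\CC)$ is replaced by its subgroup $S_n$ of permutation matrices. On tensor space one obtains, for $n\geq 2r$, the partition algebra of Martin \cite{Martin} and Jones \cite{Jones}. On polynomials one obtains
\[
\cA_{r,k}(n):=\End_{S_n}(\cP^r(V_{n,k})).
\]
Orellana and Zabrocki \cite{OZ} defined an algebra $\MP_{r,k}(x)$ by a combinatorial rule for multiplying multiset partitions. Their main theorem \cite[Theorem 4.7]{OZ} is that
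\begin{equation}\label{eq:main}
\MP_{r,k}(n)\cong\cA_{r,k}(n)\qquad\text{for } n\geq 2r.
\end{equation}

The work in proving \eqref{eq:main} lies in matching the two products. In \cite{OZ} this is done with colored multiset partitions. A representative coloring of the outer rows is fixed, pairs of compatible colorings are put in bijection with colorings of three-row partitions, and these are enumerated in two stages. Narayanan, Paul and Srivastava \cite{NPS} prove an analogous theorem for a tensor product of symmetric powers. They too count the middle terms between two fixed outer ones, which they organize by configurations of paths. Wilson \cite{Wilson} builds the algebra from the partition algebra by means of idempotents. This gives a second basis, and a change of basis is then needed to recover the original rule.

The proof given here avoids the enumeration of middle terms. A multiset partition $\nu$ indexes an $S_n$-orbit whose size $w_\nu(n)$ is the number of rearrangements of a list. We observe that the coefficient attached in \cite{OZ} to a three-row partition $\nu$ with outer rows $\tau$ is just
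\[
w_\nu(x)/w_\tau(x).
\]
On the matrix side, symmetry forces the contribution of $\nu$ to be a multiple of the orbit matrix of $\tau$, and the sum of the entries shows that the multiple is this same quotient. No colorings, orbit representatives or facts about the partition algebra are needed.

The general principles involved are not new. The orbit basis of the centralizer of a permutation representation is classical \cite[Theorem 2.4.4]{Prasad} and is also the starting point of \cite{OZ,NPS}. Padding a partition with empty blocks is a device used in \cite{NPS}. Quotients of orbit sizes appear as indices of stabilizers in Green's product formula for the Schur algebra \cite{Green}, and as measures of fibers in the work of Harman and Snowden \cite{HS}. See \cite{Ryba} for a related interpolation of Schur algebra structure constants. Our contribution is to put the rule of \cite{OZ} in this form and to draw the resulting short proof. None of the cited results is used in the argument.

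We prove the following.
\begin{enumerate}
\item The quotient formula for the coefficients of the product (Lemma \ref{lem:quotient}).
\item For every $n\geq1$, the algebra $\MP_{r,k}(n)$ maps onto $\cA_{r,k}(n)$ with an explicit kernel, which is zero exactly when $n\geq 2r$ (Theorem \ref{th:main}).
\item The algebra $\MP_{r,k}(x)$ is associative and unital, and the quotient formula extends to any number of factors (Proposition \ref{prop:many}). For three factors, the lack of such a formula is noted in the proof of \cite[Proposition 3.4]{OZ}.
\end{enumerate}

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:generic} recalls the product and rewrites it. Section \ref{sec:centralizer} contains the proof of \eqref{eq:main}, which depends only on Lemmas \ref{lem:quotient} and \ref{lem:orbits} and Proposition \ref{prop:basis}.

\section{Preliminaries and Definitions}\label{sec:prelim}

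Throughout, $r$, $k$ and $n$ are positive integers and $[k]=\{1,\ldots,k\}$. We write $(x)_j=x(x-1)\cdots(x-j+1)$, with $(x)_0=1$.

\subsection{Multiset partitions and their weights}
Multisets are written with double braces. A \emph{multiset partition} $\nu$ is a finite multiset of nonempty finite multisets, its \emph{blocks}. Let $\ell(\nu)$ be the number of blocks, counted with repetition, and let $m(\nu)!$ be the product of the factorials of the multiplicities of the distinct blocks. The \emph{weight} of $\nu$ is the polynomial
\[
w_\nu(x)=\frac{(x)_{\ell(\nu)}}{m(\nu)!}.
\]

\subsection{Rows and restrictions}
Take $d$ disjoint copies of $[k]$, called \emph{rows}, and mark the elements of row $t$ with $t-1$ bars. Let $\Pi^{(d)}_{r,k}$ be the finite set of multiset partitions with exactly $r$ entries from each of the $d$ rows. As in \cite{OZ}, put $\Pi_{r,k}=\Pi^{(2)}_{r,k}$ and $\Gamma_{r,k}=\Pi^{(3)}_{r,k}$.

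By sorting its entries into rows, we regard a block $B$ as a $d$-tuple $(B_1,\ldots,B_d)$ of multisets of $[k]$, not all empty. For $\nu\in\Pi^{(d)}_{r,k}$ and $s<t$, the \emph{restriction} $\nu_{s,t}\in\Pi_{r,k}$ is obtained by replacing each block $B$ with $(B_s,B_t)$ and discarding any copies of $(\emptyset,\emptyset)$.

\section{The product of the generic algebra}\label{sec:generic}

We first recall the definition from \cite[Section 3]{OZ}. Let $\nu\in\Gamma_{r,k}$ and $\tau=\nu_{1,3}$. For each distinct block $S$ of $\tau$, let $\nu_S$ be the multiset of blocks $B$ of $\nu$ with $(B_1,B_3)=S$. Let $\beta$ be the multiset of the remaining blocks of $\nu$, which lie entirely in the middle row. Set
\[
a_\nu=\prod_S\frac{\ell(\nu_S)!}{m(\nu_S)!},
\qquad
b_\nu(x)=\frac{(x-\ell(\tau))_{\ell(\beta)}}{m(\beta)!}.
\]
The \emph{multiset partition algebra} $\MP_{r,k}(x)$ is the $\CC(x)$-vector space with basis $\{X_\pi:\pi\in\Pi_{r,k}\}$ and bilinear product
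\begin{equation}\label{eq:product}
X_\pi X_\gamma=\sum_{\substack{\nu\in\Gamma_{r,k}\\ \nu_{1,2}=\pi,\ \nu_{2,3}=\gamma}} a_\nu b_\nu(x)\,X_{\nu_{1,3}}.
\end{equation}
The coefficients are polynomials in $x$. Setting $x=n$ in them defines a product on the complex span of the $X_\pi$, and this is $\MP_{r,k}(n)$. We do not assume that either product is associative.

\begin{lemma}\label{lem:quotient}
If $\nu\in\Gamma_{r,k}$ and $\tau=\nu_{1,3}$, then $a_\nu b_\nu(x)\,w_\tau(x)=w_\nu(x)$.
\end{lemma}

\begin{proof}
The multiplicity of $S$ in $\tau$ is $\ell(\nu_S)$. The $\nu_S$ and $\beta$ divide up the blocks of $\nu$ and keep equal blocks together. Hence
\[
m(\tau)!=\prod_S\ell(\nu_S)!,\qquad
m(\nu)!=m(\beta)!\prod_S m(\nu_S)!,\qquad
\ell(\nu)=\ell(\tau)+\ell(\beta),
\]
and so
\[
a_\nu b_\nu(x)\,w_\tau(x)
=\frac{m(\tau)!}{m(\nu)!}\,(x-\ell(\tau))_{\ell(\beta)}\,\frac{(x)_{\ell(\tau)}}{m(\tau)!}
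=\frac{(x)_{\ell(\nu)}}{m(\nu)!}.\qedhere
\]
\end{proof}

\begin{example}
We redo \cite[Example 3.2]{OZ} using weights. Here $r=2$ and $k=1$, so a block can be recorded by its number of entries in each row. For instance, $101$ stands for $\dcl 1,\bar{\bar 1}\dcr$. For $\pi=\gamma=\dcl 10,11,01\dcr$ the sum \eqref{eq:product} has four terms.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c|c|c}
\nu&\tau=\nu_{1,3}&w_\nu&w_\tau&w_\nu/w_\tau\\ \hline
\dcl 100,010,001,111\dcr&\pi&(x)_4&(x)_3&x-3\\
\dcl 101,010,111\dcr&\dcl 11,11\dcr&(x)_3&(x)_2/2&2(x-2)\\
\dcl 100,110,011,001\dcr&\dcl 10,10,01,01\dcr&(x)_4&(x)_4/4&4\\
\dcl 101,110,011\dcr&\pi&(x)_3&(x)_3&1
\end{array}
\]
Thus $X_\pi^2=(x-2)X_\pi+2(x-2)X_{\dcl 11,11\dcr}+4X_{\dcl 10,10,01,01\dcr}$.
\end{example}

Call $\pi\in\Pi_{r,k}$ \emph{self-symmetric} if $B_1=B_2$ for each of its blocks $B$, and let $I_{r,k}$ be the sum of the $X_\pi$ over the self-symmetric $\pi$. The next statement is a consequence of the main theorem and is proved in Section \ref{ssec:generic}.

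\begin{prop}\label{prop:many}
For $d\geq2$ and $\pi_1,\ldots,\pi_d\in\Pi_{r,k}$, every bracketing of the product satisfies
\begin{equation}\label{eq:many}
X_{\pi_1}\cdots X_{\pi_d}=\sum_\nu\frac{w_\nu(x)}{w_{\nu_{1,d+1}}(x)}\,X_{\nu_{1,d+1}},
\end{equation}
where $\nu$ runs over the elements of $\Pi^{(d+1)}_{r,k}$ with $\nu_{t,t+1}=\pi_t$ for $1\leq t\leq d$. In particular, $\MP_{r,k}(x)$ is associative. Its identity element is $I_{r,k}$.
\end{prop}

\section{$\MP_{r,k}(n)$ and the centralizer of $S_n$}\label{sec:centralizer}

\subsection{The action on tuples of monomials}
The space $\cP^r(V_{n,k})$ has as a basis the set $\cM$ of monomials of degree $r$ in the variables $x_{ij}$, where $i\in[n]$ and $j\in[k]$. The group $S_n$ permutes $\cM$ through the first subscripts.

Record a monomial as a row of $n$ multisets of $[k]$, in which the $i$th multiset contains $j$ as many times as the exponent of $x_{ij}$. This identifies $\cM$ with the rows of $n$ multisets of total size $r$. A tuple in $\cM^d$ then becomes a $d\times n$ array, and $S_n$ acts by permuting its columns. A column is \emph{empty} if all its entries are $\emptyset$.

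The \emph{type} of a tuple is the multiset of its nonempty columns, which is an element of $\Pi^{(d)}_{r,k}$. Let $\Omega_\nu\subseteq\cM^d$ be the set of tuples of type $\nu$. Directly from the definition of restriction,
\begin{equation}\label{eq:restrict}
(f_1,\ldots,f_d)\in\Omega_\nu\quad\Longrightarrow\quad(f_s,f_t)\in\Omega_{\nu_{s,t}}\qquad(s<t).
\end{equation}

\begin{example}
For $n=5$, the pair $(x_{11}x_{31}x_{42},\ x_{12}x_{32}x_{51})$ is the array
\[
\begin{pmatrix}
\dcl1\dcr&\emptyset&\dcl1\dcr&\dcl2\dcr&\emptyset\\
\dcl2\dcr&\emptyset&\dcl2\dcr&\emptyset&\dcl1\dcr
\end{pmatrix}.
\]
Its type is $\dcl\,\dcl1,\bar2\dcr,\dcl1,\bar2\dcr,\dcl2\dcr,\dcl\bar1\dcr\,\dcr$, and its orbit has $(5)_4/2!=60$ elements.
\end{example}

\begin{lemma}\label{lem:orbits}
Let $\nu\in\Pi^{(d)}_{r,k}$. The set $\Omega_\nu$ is a single $S_n$-orbit if $\ell(\nu)\leq n$, and is empty otherwise. In both cases $|\Omega_\nu|=w_\nu(n)$.
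\end{lemma}

\begin{proof}
If $\ell(\nu)\leq n$, the arrays of type $\nu$ are the rearrangements of a list consisting of the blocks of $\nu$ and $n-\ell(\nu)$ empty columns. They form one orbit, of size $n!/\bigl((n-\ell(\nu))!\,m(\nu)!\bigr)=w_\nu(n)$. If $\ell(\nu)>n$, there is no such array and $(n)_{\ell(\nu)}=0$.
\end{proof}

\subsection{The orbit basis}
For $f,g\in\cM$, let $E_{f,g}$ be the matrix unit that sends $g$ to $f$ and all other monomials to $0$. For $\pi\in\Pi_{r,k}$, put
\[
O_\pi=\sum_{(f,g)\in\Omega_\pi}E_{f,g}.
\]

\begin{prop}\label{prop:basis}
The $O_\pi$ with $\ell(\pi)\leq n$ form a basis of $\cA_{r,k}(n)$, and the other $O_\pi$ are zero.
\end{prop}

\begin{proof}
Since $\sigma E_{f,g}\sigma^{-1}=E_{\sigma f,\sigma g}$ for $\sigma\in S_n$, a matrix commutes with $S_n$ exactly when its entries are constant on the orbits in $\cM^2$. Now apply Lemma \ref{lem:orbits}.
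\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{th:main}
For all positive integers $r,k,n$, the linear map
\[
\phi:\MP_{r,k}(n)\to\cA_{r,k}(n),\qquad X_\pi\mapsto O_\pi,
\]
is surjective, preserves products, and sends $I_{r,k}$ to the identity. Its kernel is spanned by the $X_\pi$ with $\ell(\pi)>n$. It is an isomorphism of algebras if and only if $n\geq2r$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:basis} gives the image and the kernel. The largest number of blocks of an element of $\Pi_{r,k}$ is $2r$, so the kernel is zero exactly when $n\geq2r$. A pair $(f,g)$ has self-symmetric type exactly when $f=g$, so $\phi(I_{r,k})=\sum_f E_{f,f}$ is the identity.

It remains to compare the products. Multiply matrix units and group the resulting triples by type. By \eqref{eq:restrict},
\begin{equation}\label{eq:triples}
O_\pi O_\gamma
=\sum_{\substack{(f,g)\in\Omega_\pi\\ (g,h)\in\Omega_\gamma}}E_{f,h}
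=\sum_{\substack{\nu\in\Gamma_{r,k}\\ \nu_{1,2}=\pi,\ \nu_{2,3}=\gamma}}T_\nu,
\qquad\text{where}\quad
T_\nu=\sum_{(f,g,h)\in\Omega_\nu}E_{f,h}.
\end{equation}
Fix $\nu$ and let $\tau=\nu_{1,3}$. The matrix $T_\nu$ commutes with $S_n$, because $\Omega_\nu$ is stable under $S_n$. Its entries vanish outside $\Omega_\tau$ by \eqref{eq:restrict}. So by Proposition \ref{prop:basis} it is a multiple of $O_\tau$.

A multiple of a $0$--$1$ matrix is determined by the sum of its entries. By Lemma \ref{lem:orbits}, this sum is $w_\nu(n)$ for $T_\nu$, and it is $a_\nu b_\nu(n)\,w_\tau(n)$ for $a_\nu b_\nu(n)\,O_\tau$. The two numbers are equal by Lemma \ref{lem:quotient}. Hence $T_\nu=a_\nu b_\nu(n)\,O_\tau$, and \eqref{eq:triples} is the image under $\phi$ of \eqref{eq:product} at $x=n$.
\end{proof}

This proves \eqref{eq:main}, with the same isomorphism as in \cite{OZ}.

\subsection{Back to the generic algebra}\label{ssec:generic}
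As in \cite{OZ}, we pass from large integers $n$ to the indeterminate $x$ by interpolation.

\begin{proof}[Proof of Proposition \ref{prop:many}]
Let $n\geq2r$. Multiplying matrix units as in \eqref{eq:triples} gives
\[
O_{\pi_1}\cdots O_{\pi_d}=\sum_\nu\ \sum_{(f_1,\ldots,f_{d+1})\in\Omega_\nu}E_{f_1,f_{d+1}},
\]
with $\nu$ running over the same set as in \eqref{eq:many}. Put $\tau=\nu_{1,d+1}$. The inner sum commutes with $S_n$ and is supported on $\Omega_\tau$, so it is a multiple of $O_\tau$. Its entries add up to $w_\nu(n)$, and $w_\tau(n)\neq0$ because $\ell(\tau)\leq2r\leq n$. The multiple is therefore $w_\nu(n)/w_\tau(n)$.

Since $\phi$ is injective and preserves products, \eqref{eq:many} holds at $x=n$ for every bracketing. For the same reason, $I_{r,k}X_\pi=X_\pi=X_\pi I_{r,k}$ at $x=n$. The coefficients in these equations are rational functions of $x$ that agree at every integer $n\geq2r$, so they agree identically.
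\end{proof}

\begin{thebibliography}{NPS}

\bibitem[Gr]{Green} J. A. Green,
\textit{On certain subalgebras of the Schur algebra},
J. Algebra 131 (1990), 265--280.

\bibitem[HS]{HS} N. Harman, A. Snowden,
\textit{Oligomorphic groups and tensor categories},
{\tt arXiv:2204.04526}.

\bibitem[Ho]{Howe} R. Howe,
\textit{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond},
The Schur lectures (1992), Israel Math. Conf. Proc. 8, Bar-Ilan Univ., 1995, 1--182.

\bibitem[J]{Jones} V. F. R. Jones,
\textit{The Potts model and the symmetric group},
Subfactors (Kyuzeso, 1993), World Scientific, 1994, 259--267.

\bibitem[Mar]{Martin} P. Martin,
\textit{Temperley--Lieb algebras for nonplanar statistical mechanics: the partition algebra construction},
J. Knot Theory Ramifications 3 (1994), 51--82.

\bibitem[NPS]{NPS} S. Narayanan, D. Paul, S. Srivastava,
\textit{The multiset partition algebra},
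Israel J. Math. (2023), {\tt arXiv:1903.10809}.

\bibitem[OZ]{OZ} R. Orellana, M. Zabrocki,
\textit{Howe duality of the symmetric group and a multiset partition algebra},
Comm. Algebra 51 (2023), 393--413. Statement numbers refer to {\tt arXiv:2007.07370}.

\bibitem[Pr]{Prasad} A. Prasad,
\textit{Representation Theory: A Combinatorial Viewpoint},
Cambridge University Press, 2015.

\bibitem[Ry]{Ryba} C. Ryba,
\textit{A permutation module Deligne category and stable patterns of Kronecker coefficients},
{\tt arXiv:1909.04100}.

\bibitem[W]{Wilson} A. N. Wilson,
\textit{A diagram-like basis for the multiset partition algebra},
Algebr. Comb. 7 (2024), no. 4, 1225--1259.

\end{thebibliography}
\end{document}
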